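\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Hs}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\Ia}{\mathcal I_\alpha}
\newcommand{\FaQ}{\mathcal F_{\alpha,Q}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title[Minimality of the ball under strong capacitary repulsion]{A short proof of the minimality of the ball under strong capacitary repulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the sum of the perimeter and of the equilibrium energy of a charge interacting through the kernel $|x-y|^{\alpha-N}$. Goldman, Novaga and Ruffini showed that for $N\ge2$, $\alpha\in(0,1]$ and small charges, the only volume-constrained minimizers are balls. We give a short proof of their theorem in its whole range, with an explicit bound on the charge. It uses no compactness argument, no regularity theory and no expansion near the ball. We project the charge on a hyperplane, rearrange it, and lift it back to a charge on a ball. This shows that balls maximize the Riesz capacity at fixed perimeter, and the theorem then follows from the isoperimetric inequality.
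\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper is about a variational model for a conducting liquid drop which carries an electric charge. Surface tension favors round drops, whereas the repulsion between the charges favors drops which are spread out. In fact, at fixed volume the ball is the best shape for the first effect and the worst one for the second. Our purpose is to compare the two effects directly, when the repulsion is strong at short distances.

\smallskip

Let us describe the energy. Fix $N\ge 2$ and $\alpha\in(0,N)$. For a positive measure $\mu$ and a compact set $E\subset\R^N$ we put
\begin{equation}\label{def:I}
I_\alpha(\mu)=\int_{\R^N\times\R^N}\frac{d\mu(x)\,d\mu(y)}{|x-y|^{N-\alpha}},
\qquad
\Ia(E)=\inf\left\{I_\alpha(\mu)\,:\,\mu \text{ probability measure on } E\right\}.
\end{equation}
The number $1/\Ia(E)$ is the Riesz capacity of $E$. A drop $E$ with perimeter $P(E)$ and total charge $Q>0$ has energy
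\[
\FaQ(E)=P(E)+Q^2\Ia(E).
\]
Both terms are homogeneous under dilations, so we normalize the volume of the drop to be $\omega_N=|B_1|$.

The Coulombic case $N=3$, $\alpha=2$ goes back to Rayleigh \cite{Ray}. Goldman, Novaga and Ruffini found in \cite{gnrI} that there is no minimizer when $\alpha>1$, however small the charge. For $N=2$ and $\alpha=1$, Muratov, Novaga and Ruffini \cite{MNR} determined the exact range of charges for which the disk is optimal. The minimality of the ball for small charges, for all $N\ge2$ and $\alpha\in(0,1]$, is the main theorem of Goldman, Novaga and Ruffini in \cite{GNR}. Very recently, Luo and Shi \cite{LuoShi} treated the endpoint $\alpha=1$ by a much shorter argument based on orthogonal projections, and found the critical charge in that case for $N\ge3$. To our knowledge, the proof in \cite{GNR} has remained the only one covering $\alpha<1$.

We show here that one short argument gives the whole range $\alpha\in(0,1]$.

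\subsection{Main results}
We work with the same competitors as \cite{GNR}, namely
\[
\cS=\left\{E\subset\R^N \text{ compact}\,:\, P(E)=\Hs^{N-1}(\partial E)<\infty\right\},
\]
and, as there, we do not distinguish two elements of $\cS$ which agree almost everywhere. The problem is
\begin{equation}\label{mainprob}
\min\left\{\FaQ(E)\,:\,E\in\cS,\ |E|=\omega_N\right\}.
\end{equation}
The following statement is \cite[Theorem 1.1]{GNR}, with in addition an explicit value of $Q_0$.

\begin{theorem}\label{thm:main}
Let $N\ge2$ and $\alpha\in(0,1]$, and define $Q_0>0$ by
\begin{equation}\label{def:Q0}
Q_0^2=\frac{N-1}{N-\alpha}\,\frac{P(B_1)}{\Ia(B_1)}.
\end{equation}
If $Q\le Q_0$, the minimum in \eqref{mainprob} is attained, and the minimizers are exactly the balls of radius one.
\end{theorem}

The proof in \cite{GNR} has three parts. Minimizers are first constructed by regularizing the energy and using concentration-compactness. They are then shown to be uniformly $C^{1,\gamma}$, through the theory of almost minimizers of the perimeter and, for $\alpha=1$, through estimates for the half Laplacian in Reifenberg flat domains. Lastly, the energy is expanded to second order among nearly spherical sets. We need none of these steps. They are replaced by an inequality which holds for every competitor.

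\begin{theorem}\label{thm:cap}
Let $N\ge2$ and $\alpha\in(0,1]$. Every $E\in\cS$ with $|E|>0$ satisfies
\begin{equation}\label{eq:cap}
\Ia(E)\ge\Ia(B_1)\left(\frac{P(B_1)}{P(E)}\right)^{\frac{N-\alpha}{N-1}}.
\end{equation}
In other words, balls have the largest Riesz capacity among sets of given perimeter.
\end{theorem}

The starting point is that $I_\alpha(\mu)$ is, up to a constant factor, the average over all directions $\theta$ of
\begin{equation}\label{eq:introseminorm}
[\mu_\theta]^2_{H^s},\qquad s=\frac{1-\alpha}{2},
\end{equation}
where $\mu_\theta$ is the projection of $\mu$ on $\theta^\perp$, see Lemma \ref{lem:proj}. This identity is classical in the study of projections of fractal sets, where it originates in the work of Kaufman \cite{Kau} (see also \cite{PerSch,MatF}). Its interest for us lies in the sign of $s$. The Riesz energy is a squared Sobolev norm of negative order, so symmetric decreasing rearrangement increases it, which is of no use for a lower bound. Projecting gains half a derivative. The order becomes nonnegative precisely when $\alpha\le1$, and rearrangement then acts in the direction we need.

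It remains to go back from the hyperplane to $\R^N$. In Proposition \ref{prop:lift} we observe that the rearrangement of $\mu_\theta$ is the projection, in every direction, of one \emph{positive} radial measure. This measure lives on a ball whose shadow has the same area as the shadow of the drop in the direction $\theta$. Its energy is therefore at least that of the ball, by the very definition \eqref{def:I}. In particular we never have to know the optimal charge distribution of any set, not even of the ball. Cauchy's bound on the mean area of the shadows completes the proof.

\smallskip

For $\alpha=1$, Theorem \ref{thm:cap} is \cite[Proposition 2.1]{LuoShi} (and is in \cite{MNR} if $N=2$). Luo and Shi derive it from Mattila's inequality between capacity and projections \cite{Mat90}, see also \cite[Section 2]{Mat04}. In that case \eqref{eq:introseminorm} is a squared $L^2$ norm, and the Cauchy--Schwarz inequality bounds it from below. We share with that argument the use of projections, the passage to the interior of $E$, and the conclusion by the inequalities of Cauchy and Jensen. What we add is the step of rearranging and lifting, which reaches $\alpha<1$. A related inequality, with the mean width in place of the perimeter, is due to Novaga and Ruffini \cite{NovRuf} for convex bodies and $\alpha=1$, and can be found in Clark and Laugesen \cite[Corollary 5]{ClaLau} for compact sets and $\alpha\in(0,1]$. For connected planar sets it implies \eqref{eq:cap}. None of the results mentioned in this paragraph is used below.

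\medskip

Section \ref{sec:notation} fixes the notation and states the three textbook facts on which we rely, besides the isoperimetric inequality. Theorem \ref{thm:cap} is proved in Section \ref{sec:cap}, and Theorem \ref{thm:main} is deduced from it in Section \ref{sec:ball}.

\section{Notation}\label{sec:notation}
From now on $N\ge2$, $\alpha\in(0,1]$ and
\[
s=\frac{1-\alpha}{2}\in\Big[0,\frac12\Big),\qquad \beta=\frac{N-\alpha}{N-1}.
\]
All measures are positive Borel measures. The perimeter is $P(E)=|D\chi_E|(\R^N)$, and $\omega_k$ is the volume of the unit ball of $\R^k$. We write $B_R$ for the closed ball of $\R^N$ with center $0$ and radius $R$. The kernel in \eqref{def:I} is locally integrable, homogeneous, and bounded below on $B_1\times B_1$ by a positive constant. Hence
\begin{equation}\label{eq:scaling}
0<\Ia(B_1)<\infty\qquad\text{and}\qquad\Ia(B_R)=R^{\alpha-N}\Ia(B_1).
\end{equation}

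We let $\sigma$ be the uniform probability measure on $\partial B_1$. For $\theta\in\partial B_1$, we denote by $p_\theta$ the orthogonal projection onto $\theta^\perp$ and by $\mu_\theta$ the image of a measure $\mu$ under $p_\theta$. Hyperplanes always contain the origin, and integrals and densities on them refer to $\Hs^{N-1}$.

\subsection{Riesz energies}
The Fourier transform of a finite measure is $\widehat\mu(\xi)=\int e^{-2\pi i\xi\cdot x}\,d\mu(x)$. There is a constant $c(N,\alpha)>0$ such that every compactly supported probability measure $\mu$ on $\R^N$ satisfies
\begin{equation}\label{eq:fourier}
I_\alpha(\mu)=c(N,\alpha)\int_{\R^N}|\xi|^{-\alpha}|\widehat\mu(\xi)|^2\,d\xi,
\end{equation}
as an identity in $[0,\infty]$, see \cite[Theorem 3.10]{MatF}.

Sets of finite $\Hs^{N-\alpha}$ measure have zero capacity \cite[Theorem 8.7]{MatG}. That is, for such $\mu$ and for compact $K\subset\R^N$,
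\begin{equation}\label{eq:polar}
I_\alpha(\mu)<\infty\quad\text{and}\quad\Hs^{N-\alpha}(K)<\infty\qquad\Longrightarrow\qquad\mu(K)=0.
\end{equation}

\subsection{Sobolev semi-norms and rearrangements}
Let $V\subset\R^N$ be a hyperplane. If $\lambda$ is a finite measure or an integrable function on $V$, we set
\[
[\lambda]^2_{H^s}=\int_V|\xi|^{2s}|\widehat\lambda(\xi)|^2\,d\xi\in[0,\infty].
\]
The symmetric decreasing rearrangement of a nonnegative $f\in L^1(V)\cap L^2(V)$ is
\begin{equation}\label{def:rearr}
f^*(y)=\int_0^\infty\chi_{\{|y|<r(t)\}}\,dt,\qquad\text{where}\quad\omega_{N-1}r(t)^{N-1}=\Hs^{N-1}(\{f>t\}).
\end{equation}
It has the same $L^1$ and $L^2$ norms as $f$, and it satisfies the fractional P\'olya--Szeg\H{o} inequality \cite{AlmLieb}
\begin{equation}\label{eq:PS}
[f^*]_{H^s}\le[f]_{H^s}.
\end{equation}
For convenience we recall the usual argument (compare \cite[Lemma 7.17]{LiebLoss}). If $s=0$ there is equality, by Plancherel's theorem. If $s>0$, let $G_t$ be the Gaussian on $V$ with $\widehat{G_t}(\xi)=e^{-t|\xi|^2}$. Since $|\xi|^{2s}=c_s\int_0^\infty(1-e^{-t|\xi|^2})\,t^{-1-s}\,dt$ with $c_s>0$, we have
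\[
[f]^2_{H^s}=c_s\int_0^\infty\left(\int_Vf^2-\int_Vf\,(G_t*f)\right)\frac{dt}{t^{1+s}}.
\]
Replacing $f$ by $f^*$ preserves the first inner integral and, by the Riesz rearrangement inequality \cite[Theorem 3.7]{LiebLoss}, does not decrease the second.

\section{Maximality of the ball for the capacity at fixed perimeter}\label{sec:cap}

\subsection{Projections of charges and of sets}
We begin with two classical facts of integral geometry, one for each term of the energy.

\begin{lemma}\label{lem:proj}
There is $\kappa=\kappa(N,\alpha)>0$ such that for every compactly supported probability measure $\mu$ on $\R^N$,
\begin{equation}\label{eq:proj}
I_\alpha(\mu)=\kappa\int_{\partial B_1}[\mu_\theta]^2_{H^s}\,d\sigma(\theta).
\end{equation}
\end{lemma}

\begin{proof}
For every Borel function $h\ge0$ on $\R^N$,
\[
\int_{\partial B_1}\int_{\theta^\perp}h(\xi)\,d\xi\,d\sigma(\theta)=\frac{(N-1)\omega_{N-1}}{N\omega_N}\int_{\R^N}\frac{h(\xi)}{|\xi|}\,d\xi.
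\]
Indeed, neither side changes when $h$ is averaged over rotations, and for radial $h$ both sides are equal to $(N-1)\omega_{N-1}\int_0^\infty h(r)r^{N-2}\,dr$. Take $h(\xi)=|\xi|^{1-\alpha}|\widehat\mu(\xi)|^2$. For $\xi\in\theta^\perp$ we have $\xi\cdot x=\xi\cdot p_\theta(x)$, and so $\widehat\mu(\xi)=\widehat{\mu_\theta}(\xi)$. The inner integral on the left is thus $[\mu_\theta]^2_{H^s}$, and \eqref{eq:proj} follows from \eqref{eq:fourier}.
\end{proof}

The second fact is the inequality which replaces Cauchy's surface area formula for sets which are not convex. Note that if $\Omega$ is open, then $\theta\mapsto\Hs^{N-1}(p_\theta(\Omega))$ is lower semicontinuous, hence measurable.

\begin{lemma}\label{lem:cauchy}
If $E\subset\R^N$ is a compact set of finite perimeter with interior $\Omega$, then
\begin{equation}\label{eq:cauchy}
\int_{\partial B_1}\frac{\Hs^{N-1}(p_\theta(\Omega))}{\omega_{N-1}}\,d\sigma(\theta)\le\frac{P(E)}{P(B_1)}.
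\end{equation}
\end{lemma}

\begin{proof}
Let $u_\eps=\chi_E*\rho_\eps$, where $\rho_\eps$ is a standard mollifier supported in $B_\eps$. Then $u_\eps$ has compact support, $\int|\nabla u_\eps|\le P(E)$, and $u_\eps=1$ on the open set $\Omega_\eps=\{x:\operatorname{dist}(x,E^c)>\eps\}$. The variation of $u_\eps$ along any line which meets $\Omega_\eps$ is at least $2$. By Fubini's theorem,
\[
2\,\Hs^{N-1}(p_\theta(\Omega_\eps))\le\int_{\R^N}|\nabla u_\eps\cdot\theta|.
\]
We integrate in $\theta$ and use that $\int_{\partial B_1}|v\cdot\theta|\,d\sigma(\theta)=2\omega_{N-1}|v|/P(B_1)$ for $v\in\R^N$. This gives \eqref{eq:cauchy} with $\Omega_\eps$ in place of $\Omega$. As $\eps\downarrow0$ the sets $p_\theta(\Omega_\eps)$ increase to $p_\theta(\Omega)$, and we conclude by monotone convergence.
\end{proof}

\subsection{Rearranging and lifting a projected charge}
We now come to the key step. The constant $\kappa$ below is that of Lemma \ref{lem:proj}.

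\begin{proposition}\label{prop:lift}
Let $R>0$, let $V\subset\R^N$ be a hyperplane, and let $A\subset V$ be a Borel set with $\Hs^{N-1}(A)=\omega_{N-1}R^{N-1}$. Then every probability measure $\lambda$ on $V$ with $\lambda(A)=1$ satisfies
\begin{equation}\label{eq:lift}
\kappa\,[\lambda]^2_{H^s}\ge\Ia(B_R).
\end{equation}
\end{proposition}

\begin{proof}
We may suppose that $[\lambda]_{H^s}<\infty$. Since $s\ge0$ and $|\widehat\lambda|\le1$, we have $\widehat\lambda\in L^2(V)$. Hence $\lambda$ has a density $f\in L^1(V)\cap L^2(V)$, which is nonnegative and vanishes a.e.\ outside $A$. In particular, the radii in \eqref{def:rearr} satisfy $r(t)\le R$ for all $t>0$.

For $r\ge0$ and $x\in\R^N$, let
\[
w_r(x)=\frac{1}{\pi\sqrt{r^2-|x|^2}}\quad\text{if }|x|<r,\qquad w_r(x)=0\quad\text{otherwise}.
\]
Since $\int_{-b}^b(b^2-\tau^2)^{-1/2}\,d\tau=\pi$ for every $b>0$, we have
\begin{equation}\label{eq:archimedes}
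\int_\R w_r(y+\tau\theta)\,d\tau=\chi_{\{|y|<r\}}\qquad\text{for all }\theta\in\partial B_1\text{ and }y\in\theta^\perp.
\end{equation}
Let $\nu$ be the positive measure on $\R^N$ with density
\[
w(x)=\int_0^\infty w_{r(t)}(x)\,dt.
\]
It is supported in $B_R$. By \eqref{eq:archimedes} and Tonelli's theorem, for every $\theta$ the projection $\nu_\theta$ has density
\[
\theta^\perp\ni y\mapsto\int_0^\infty\chi_{\{|y|<r(t)\}}\,dt.
\]
Up to a rotation taking $\theta^\perp$ to $V$, this is $f^*$. Therefore $\nu$ has total mass $\int_Vf^*=1$, and $[\nu_\theta]_{H^s}=[f^*]_{H^s}$ for every $\theta$. Using $\nu$ as a competitor for $\Ia(B_R)$, we obtain
\[
\Ia(B_R)\le I_\alpha(\nu)\stackrel{\eqref{eq:proj}}{=}\kappa\,[f^*]^2_{H^s}\stackrel{\eqref{eq:PS}}{\le}\kappa\,[f]^2_{H^s}.\qedhere
\]
\end{proof}

\begin{remark}
Identity \eqref{eq:archimedes} is well known. For $N=2$ it amounts to Archimedes' theorem on the area of spherical zones, and it serves in \cite{LuoShi} to compute $\mathcal I_1(B_R)$; see also \cite{IlmPat}. The formula for $w$ is Abel's inversion formula, written level by level. Inequality \eqref{eq:lift} is a form of the Saint-Venant inequality for the fractional torsion in dimension $N-1$. The role of the lifting is to express its constant in terms of $\Ia(B_R)$ without computing either of them.
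\end{remark}

\subsection{Averaging over the directions}

\begin{proof}[Proof of Theorem \ref{thm:cap}]
Let $\Omega$ be the interior of $E$, and let $\mu$ be a probability measure on $E$ with $I_\alpha(\mu)<\infty$. Since $\Hs^{N-1}(\partial E)<\infty$ and $N-\alpha\ge N-1$, \eqref{eq:polar} gives $\mu(\partial E)=0$. Thus $\mu(\Omega)=1$, and $\mu_\theta$ is concentrated on $p_\theta(\Omega)$, which is a nonempty bounded open subset of $\theta^\perp$. Set
\[
a(\theta)=\frac{\Hs^{N-1}(p_\theta(\Omega))}{\omega_{N-1}}\in(0,\infty).
\]
Proposition \ref{prop:lift} with $R^{N-1}=a(\theta)$, together with \eqref{eq:scaling}, shows that $\kappa[\mu_\theta]^2_{H^s}\ge\Ia(B_1)\,a(\theta)^{-\beta}$ for every $\theta$. We now apply in turn Lemma \ref{lem:proj}, Jensen's inequality for the convex function $a\mapsto a^{-\beta}$, and Lemma \ref{lem:cauchy}:
\[
\frac{I_\alpha(\mu)}{\Ia(B_1)}\ge\int_{\partial B_1}a^{-\beta}\,d\sigma\ge\left(\int_{\partial B_1}a\,d\sigma\right)^{-\beta}\ge\left(\frac{P(E)}{P(B_1)}\right)^{-\beta}.
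\]
Taking the infimum over $\mu$ gives \eqref{eq:cap}.
\end{proof}

\section{Minimality of the ball for small charges}\label{sec:ball}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $E\in\cS$ with $|E|=\omega_N$, and set $t=P(E)/P(B_1)$. By the isoperimetric inequality \cite[Theorem 14.1]{maggi}, $t\ge1$, with equality only if $E$ agrees almost everywhere with a ball of radius one. The hypothesis $Q\le Q_0$ reads $Q^2\Ia(B_1)\le P(B_1)/\beta$. Hence, by Theorem \ref{thm:cap},
\begin{align*}
\FaQ(E)-\FaQ(B_1)&\ge P(B_1)(t-1)-Q^2\Ia(B_1)\big(1-t^{-\beta}\big)\\
&\ge P(B_1)\left(t-1-\frac{1-t^{-\beta}}{\beta}\right)
=P(B_1)\int_1^t\big(1-\tau^{-\beta-1}\big)\,d\tau.
\end{align*}
The last integral is nonnegative, so $B_1$ and its translates are minimizers. It is strictly positive if $t>1$, so there are no others.
\end{proof}

\begin{remark}
The classical value $\Ia(B_1)=\Gamma(\frac\alpha2)\,\Gamma(1+\frac{N-\alpha}{2})/\Gamma(\frac N2)$, see \cite[Chapter II]{landkof}, was not needed above. It puts \eqref{def:Q0} in closed form. For $\alpha=1$ one finds $Q_0^2=2\omega_{N-1}$, which is the exact threshold by \cite{MNR,LuoShi}. We do not claim that $Q_0$ is optimal when $\alpha<1$.
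\end{remark}

\begin{remark}
The existence and the uniform regularity of minimizers for small charges, which are intermediate steps in \cite{GNR}, become consequences of Theorem \ref{thm:main}. That paper also contains results which our argument does not address, such as the partial regularity of $\Lambda$-minimizers and the existence of generalized minimizers for all charges when $\alpha<1$.
\end{remark}

\end{document}
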